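\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}
\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\newtheorem{co}[te]{Corollary}
\newtheorem{lemme}[te]{Lemma}
\newtheorem{qu}[te]{Question}
\theoremstyle{definition}
\newtheorem{de}[te]{Definition}
\theoremstyle{remark}
\newtheorem{rque}[te]{Remark}
\newcommand{\Diff}{\mathrm{Diff}_0}
\title{Formal solutions for groups acting on hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We remove acylindricity from the theory of formal solutions. A form of Merzlyakov's theorem, with constants and inequations, holds for every group that acts on a hyperbolic space with two independent loxodromic elements which are inequivalent in the sense of Bestvina and Fujiwara. Every such group has trivial positive theory. This applies to $\Diff(S)$ for closed orientable surfaces $S$ of positive genus, and it gives finitely presented simple Kazhdan groups with the positive theory of a free group. We also prove an $\exists\forall\exists$-embedding theorem which contains that of Andr\'e and Fruchter and applies to mapping class groups of surfaces of infinite type. The proof uses neither limit groups nor the Rips machine.
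\end{abstract}

\maketitle

\section{Introduction}

Which systems of equations can be solved in a group $G$ whatever the values of their parameters? Sometimes the unknowns can be written as words in the parameters, and these words then work in all groups. Merzlyakov showed in \cite{Mer66} that nothing else happens in a non-abelian free group. In logical terms, call a sentence \emph{positive} if it is built from equations by conjunctions, disjunctions and quantifiers. A group has \emph{trivial positive theory} if each positive sentence that it satisfies holds in all groups. Non-abelian free groups have this property, and the groups that have it are those with the same positive theory as $F_2$.

Merzlyakov's theorem became the first step of Sela's work on Tarski's problem \cite{Sel03}, and it was extended to torsion-free hyperbolic groups in \cite{Sel09}. The two results closest to ours are more recent. Casals-Ruiz, Garreta and de la Nuez Gonz\'alez \cite{CGN21} proved that the positive theory is trivial for groups acting on simplicial trees with weak small cancellation elements. Andr\'e and Fruchter \cite{AF22} proved Merzlyakov's theorem, with inequations, for acylindrically hyperbolic groups, and deduced that these groups also have trivial positive theory. Simple Tarski monsters with trivial positive theory were later obtained by Coulon, Fournier-Facio and Ho \cite{CFH25}, as limits of hyperbolic groups.

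Many important actions on hyperbolic spaces are neither acylindrical nor actions on trees. This is so for diffeomorphism groups of surfaces, for Kac--Moody groups, and for mapping class groups of surfaces of infinite type. Following Bestvina and Fujiwara \cite{BF02}, call two loxodromic elements \emph{equivalent} if the group translates arbitrarily long segments of the axis of one into a fixed neighbourhood of the axis of the other, respecting orientations (see Subsection \ref{equiv}). We call an action \emph{anisotropic} if it has two independent loxodromic elements that are not equivalent. Bestvina and Fujiwara showed that such an action produces quasimorphisms, and hence that the group fails the positive sentences which bound commutator length. We prove that it fails every non-trivial positive sentence.

\begin{te}\label{pos}
Every group that admits an anisotropic action on a hyperbolic space has trivial positive theory.
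\end{te}

\begin{rque}\label{sharp}
No assumption is made on stabilisers, on the cardinality of the group, or on the local geometry of the space. Non-elementary acylindrical actions are anisotropic. So is any non-elementary action for which some non-zero homogeneous quasimorphism is bounded above by an affine function of $d(o,go)$; see Lemma \ref{qm}. The word ``anisotropic'' cannot be replaced with ``non-elementary'', since every element of $\mathrm{PSL}_2(\mathbb{C})$ is a commutator.
\end{rque}

\subsection*{Diffeomorphism groups, simple groups, verbal subgroups}

We write $\Diff(S)$ for the identity component of the group of smooth diffeomorphisms of $S$.

\begin{co}\label{diff}
Let $S$ be a closed connected orientable surface. The group $\Diff(S)$ has trivial positive theory if and only if $S$ is not a sphere.
\end{co}

\begin{co}\label{km}
There exist finitely presented simple groups with Kazhdan's property \textup{(T)} and trivial positive theory.
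\end{co}

The groups in Corollary \ref{km} are Kac--Moody groups over finite fields. By contrast, the simple Kazhdan groups of \cite{CFH25} are not finitely presented. Infinite commutator width was established in \cite{BHW22} for $\Diff(S)$, and in \cite{CF10} for Kac--Moody groups. Theorem \ref{pos} treats all words at once. The acylindrically hyperbolic case of the next statement is due to Bestvina, Bromberg and Fujiwara \cite{BBF19}.

\begin{co}\label{width}
Let $G$ admit an anisotropic action on a hyperbolic space, and let $w\in F_k$ be a non-trivial word whose exponent sums do not generate $\mathbb{Z}$. Then the verbal subgroup $w(G)$ has infinite width.
\end{co}

For example, if $S$ has positive genus and $d\geq 2$, then the number of $d$th powers needed to write an element of $\Diff(S)$ is unbounded.

\subsection*{Merzlyakov's theorem}

Theorem \ref{pos} comes from the following result, which allows constants and inequations.

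\begin{te}\label{merz}
Let $G$ be a group with an anisotropic action on a hyperbolic space $X$. Let $\theta(\bm{x},\bm{y},\bm{a})$ be a quantifier-free formula with constants $\bm{a}$ in $G$, where $\bm{x}=(x_1,\ldots,x_p)$, and suppose that $G$ satisfies $\forall\bm{x}\ \exists\bm{y}\ \theta(\bm{x},\bm{y},\bm{a})$. Then there is a constant $B$ such that, for every $L$, one can find elements $h_1,\ldots,h_p$ and subgroups $C_1,\ldots,C_p$ of $G$ with the following properties.
\begin{enumerate}
\item For each $j$ there are two points of $X$ at distance at least $L$ such that $C_j$ is generated by elements moving both of them by at most $B$.
\item The formula $\exists\bm{y}\ \theta(\bm{x},\bm{y},\bm{a})$ holds for the stable letters $\bm{x}$ of the group
\[\langle G,\bm{x}\mid x_j^{-1}cx_j=h_j^{-1}ch_j,\ \forall c\in C_j,\ 1\leq j\leq p\rangle.\]
\end{enumerate}
\end{te}

When the subgroups $C_j$ can be identified, one gets more. Recall from \cite{AF22} that an inclusion $G\subset\Gamma$ is an \emph{$\exists\forall\exists$-elementary embedding} if every $\exists\forall\exists$-sentence with constants in $G$ that is true in $G$ is true in $\Gamma$. The two groups then have the same $\forall\exists$-theory.

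\begin{te}\label{embed}
Let $G$ act on a hyperbolic space with base point $o$, and let $C$ be a subgroup of $G$. Suppose that, for arbitrarily large $m$, there are loxodromic elements $f_1,\ldots,f_m$ such that:
\begin{enumerate}
\item the $2m$ elements $f_i^{\pm1}$ are pairwise inequivalent;
\item each $f_i$ centralises $C$;
\item for all $B$ and all sufficiently large $k$, an element of $G$ that moves each of $f_i^{-k}o$, $o$, $f_j^{k}o$ by at most $B$, for some $i\neq j$, belongs to $C$.
\end{enumerate}
Then the inclusion of $G$ into $G\ast_C(C\times\mathbb{Z})$ is an $\exists\forall\exists$-elementary embedding.
\end{te}

If $G$ is acylindrically hyperbolic, one can take for $C$ its maximal finite normal subgroup, and Theorem \ref{embed} becomes the main theorem of \cite{AF22}. In the next application $C$ is usually infinite. A subsurface is \emph{non-displaceable} if it meets each of its images under homeomorphisms.

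\begin{co}\label{big}
Let $G$ be the mapping class group of a connected orientable surface, possibly of infinite type. Let $\Sigma$ be a connected, essential, non-displaceable subsurface of finite type and of complexity at least two. Let $C$ be the subgroup of $G$ that fixes the isotopy class of every essential curve of $\Sigma$. Then the inclusion of $G$ into $G\ast_C(C\times\mathbb{Z})$ is an $\exists\forall\exists$-elementary embedding.
\end{co}

\begin{rque}
In the presence of inequations, we do not go beyond $\exists\forall\exists$-sentences. In particular, this paper does not answer the question of elementary equivalence raised in \cite{AF22}, and for acylindrically hyperbolic groups it gives only a shorter proof of their theorem.
\end{rque}

\subsection*{An outline of the proof of Theorem \ref{merz}}

Without acylindricity, one has no control over the arc stabilisers of a limiting real tree. We therefore work with a single solution. We choose many segments of $X$, called markers, and give each variable $x_j$ a value $h_j$ whose geodesic runs once through each marker of its own set. Given a solution, we insert a new letter $t_j$ in every geodesic, wherever it runs through a translate of one well-chosen marker. The equations are a finite family of triangles, and they survive if the insertions on adjacent sides match.

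Two things can go wrong. A marker may lie at the centre of a triangle. This affects boundedly many markers, which we discard. More seriously, one side may almost run through a marker while an adjacent side just does, and small errors of this kind can accumulate over arbitrarily many sides. We measure the quality of a match with a visual metric based at the marker. The error between adjacent sides then decays exponentially with the distance to the centre of the triangle. The errors are thus summable, and some threshold of quality avoids them all.

Replacing a distinguished subword with a new letter goes back to Merzlyakov and Sacerdote \cite{Mer66,Sac73}. The words that we read along geodesics are non-commutative versions of the counting quasimorphisms of \cite{BF02}; compare \cite{HS16} for free groups. Choosing a threshold that suits finitely many triangles is an idea from the canonical representatives of Rips and Sela \cite{RS95}. There it relies on local finiteness, which is replaced here with summability.

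\section{Preliminaries}

\subsection{Conventions}

Hyperbolic spaces are geodesic and actions are by isometries. We fix a base point $o$, and write $(u|v)_m=\frac12(d(m,u)+d(m,v)-d(u,v))$. After rescaling, we may assume that $(u|w)_m\geq\min\{(u|v)_m,(v|w)_m\}-\frac12$ for all points. Hence
\begin{equation}\label{hyp}
(u_0|u_n)_m\geq\min_{1\leq l\leq n}(u_{l-1}|u_l)_m-1\qquad\text{for }n\leq3.
\end{equation}
Any eight points can be mapped to a metric tree so that distances decrease by at most $3$ and do not increase \cite[Chapter 2]{GH90}.

A \emph{segment} is an ordered pair of points. The \emph{overlap} of two segments is
\[\langle(u,v),(u',v')\rangle=\tfrac12\big(d(u,v')+d(v,u')-d(u,u')-d(v,v')\big)=(v'|v)_u-(u'|v)_u.\]
In a tree, this is the length of the intersection of the two geodesics, counted negatively if their orientations disagree. The overlap is symmetric and invariant under isometries. It is additive when a segment $(u',w')$ is replaced with $(u',v')$ and $(v',w')$. Note also that $\langle(m,u),(m,v)\rangle=(u|v)_m$.

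\subsection{Visual metrics}

For $m,u,v\in X$, let $\rho_m(u,v)$ be the infimum of the sums $\sum_{l=1}^n2^{-(u_{l-1}|u_l)_m}$ over all chains $u=u_0,\ldots,u_n=v$ with $n\geq1$. The function $\rho_m$ is symmetric and satisfies the triangle inequality, and $\rho_{gm}(gu,gv)=\rho_m(u,v)$ for every isometry $g$. The following estimate is classical \cite[Chapter 7]{GH90}.

\begin{lemme}\label{visual}
One has $2^{-(u|v)_m-1}\leq\rho_m(u,v)\leq2^{-(u|v)_m}$.
\end{lemme}

\begin{proof}
The upper bound is clear. We show by induction on $n$ that a chain with sum $S$ satisfies $2^{-(u_0|u_n)_m}\leq2S$. Choose a step such that the steps before it and the steps after it each have sum at most $S/2$. By induction, each of these two subchains, if non-empty, can be replaced with one step of size at most $S$. This leaves at most three steps of size at most $S$, and \eqref{hyp} applies.
\end{proof}

\subsection{Equivalent loxodromic elements}\label{equiv}

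Let $G$ act on $X$. Two loxodromic elements are \emph{independent} if they have no common fixed point at infinity.

\begin{de}
Two loxodromic elements $f,f'$ are \emph{equivalent}, written $f\sim f'$, if there is a constant $B$ such that, for arbitrarily large $k$, there exist $l\geq0$ and $g\in G$ with $d(go,o)\leq B$ and $d(gf^ko,f'^lo)\leq B$.
\end{de}

By stability of quasi-geodesics, this is the relation of \cite{BF02}. It is an equivalence relation, conjugate elements are equivalent, and $f\sim f'$ if and only if $f^{-1}\sim f'^{-1}$.

\begin{lemme}\label{overlap}
If $f\not\sim f'$, then the overlaps $\langle(o,f^ao),(go,gf'^bo)\rangle$, for $g\in G$ and $a,b\geq0$, are bounded above.
\end{lemme}

\begin{proof}
If the overlap is large, the corresponding geodesics have long subsegments that are uniformly close and have the same orientation. The orbits of $f$ and $f'$ are quasi-geodesics. So there are $a_1<a_2$ and $b_1<b_2$, with $a_2-a_1$ large, such that $f^{a_i}o$ is uniformly close to $gf'^{b_i}o$ for $i=1,2$. The elements $f'^{-b_1}g^{-1}f^{a_1}$ then witness $f\sim f'$.
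\end{proof}

\begin{te}[{\cite[Proposition 2]{BF02}}]\label{BF}
If the action is anisotropic, there is an infinite sequence of loxodromic elements $f_1,f_2,\ldots$ such that all the elements $f_i^{\pm1}$ are pairwise inequivalent.
\end{te}

This is stated in \cite{BF02} for actions on graphs. That is no restriction, since $X$ is equivariantly quasi-isometric to the graph obtained by joining its points at distance at most $1$.

\section{Markers and test elements}

This section and the next are devoted to the following proposition, from which all our results follow.

\begin{prop}\label{key}
Let $N,p\geq1$, let $M=15N+1$, and let $I=I_1\sqcup\cdots\sqcup I_p$ with $|I_j|=M$. Let $e_i,f_i$ $(i\in I)$ be loxodromic elements of $G$ such that the $4pM$ elements $e_i^{\pm1},f_i^{\pm1}$ are pairwise inequivalent, and let $F$ be the subgroup they generate. There is a constant $B$ such that, for every $k\geq1$ and every finite set $A\subset G$, there are elements $h_1,\ldots,h_p\in F$ with the following property.

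Let $S_i$ be the set of elements of $G$ that move each of $e_i^{-k}o$, $o$, $f_i^ko$ by at most $B$. Given any $N$ pairs $(z,z')\in G^2$, there exist $i_j\in I_j$, $g_j\in F$ and a map
\[\kappa:G\longrightarrow\widehat G=\langle G,t_1,\ldots,t_p\mid[t_j,c]=1,\ \forall c\in S_{i_j},\ 1\leq j\leq p\rangle\]
such that:
\begin{enumerate}
\item $r\circ\kappa=\mathrm{id}$, where $r:\widehat G\to G$ is the retraction killing $t_1,\ldots,t_p$;
\item $\kappa(z^{-1})=\kappa(z)^{-1}$ for all $z\in G$, and $\kappa(a)=a$ for all $a\in A\cup\{1\}$;
\item $\kappa(h_j)=g_jt_jg_j^{-1}h_j$ for all $j$;
\item $\kappa(zz')=\kappa(z)\kappa(z')$ for each of the $N$ given pairs.
\end{enumerate}
\end{prop}

\subsection{Choice of constants}

We call the elements $e_i^{\pm1},f_i^{\pm1}$ the \emph{kinds}. A segment \emph{of kind $f$} is a segment $(go,gf^ao)$ with $g\in G$ and $a\geq0$. By Lemma \ref{overlap}, there is $R\geq20$ such that
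\begin{equation}\label{sc}
\text{segments of different kinds have overlap at most }R.
\end{equation}
Since orbits are quasi-geodesics, there is $K$ such that $(o|f^bo)_{f^ao}\leq K$ for every kind $f$ and all $0\leq a\leq b$. Set $B=12R+2K+2$.

Given $k$ and $A$, choose $\ell\geq100MR$ such that $\ell\geq d(o,ao)$ for all $a\in A$ and $\ell\geq2d(o,f^ko)$ for every kind $f$. Then choose $n\geq k$ such that $d(o,f^no)\geq2\ell$ for every kind $f$. Order each $I_j$ arbitrarily, and define the \emph{test elements}
\[h_j=\prod_{i\in I_j}e_i^nf_i^n.\]

\subsection{Markers and sites}

A \emph{marker} is a triple $s=(g,i,\varepsilon)\in G\times I\times\{\pm1\}$. Its \emph{type} is $i$, its \emph{sign} is $\varepsilon$, and its \emph{centre} is $m_s=go$. Its \emph{ends} $(s^-,s^+)$ are $(ge_i^{-n}o,gf_i^no)$ if $\varepsilon=1$, and the same points in reverse order if $\varepsilon=-1$. The group $G$ acts on markers through the first coordinate.

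The \emph{incoming arm} of $s$ is $(s^-,m_s)$, and the \emph{outgoing arm} is $(m_s,s^+)$. Their kinds are respectively $e_i,f_i$ if $\varepsilon=1$, and $f_i^{-1},e_i^{-1}$ if $\varepsilon=-1$. Thus the kind of the outgoing arm determines the type and the sign, and it is never the kind of an incoming arm. By \eqref{sc}, one has $(s^-|s^+)_{m_s}\leq R$.

\begin{de}
For $u,v\in X$, put
\[\lambda(s;u,v)=\max\{\rho_{m_s}(u,s^-),\ \rho_{m_s}(v,s^+)\}.\]
The marker $s$ \emph{occurs} in $(u,v)$ if $\lambda(s;u,v)<2^{-\ell}$.
\end{de}

Suppose that $s$ occurs in $(u,v)$, and write $m=m_s$. Lemma \ref{visual} and \eqref{hyp} give
\begin{equation}\label{occ}
(u|s^-)_m,\ (v|s^+)_m>\ell-1\qquad\text{and}\qquad(u|v)_m,\ (u|s^+)_m,\ (v|s^-)_m\leq R+1.
\end{equation}
In particular $d(u,v)>2(\ell-1)-2(R+1)>\ell$.

\begin{lemme}\label{sep}
Let $s,s'$ occur in $(u,v)$, with centres $m,m'$. Then either $s$ and $s'$ have the same type and sign and $d(m,m')\leq4R$, or $|d(u,m)-d(u,m')|\geq0.9\ell$.
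\end{lemme}

\begin{proof}
Map $u$, $v$ and the centres and ends of the two markers to a tree. This changes distances, Gromov products and overlaps by at most $3$. In the tree, let $c,c'$ be the projections of $m,m'$ to $[u,v]$. By symmetry, we may assume that $c$ does not come after $c'$. Let $D=d(c,c')$.

By \eqref{occ}, one has $d(m,c)\leq R+4$ in the tree. Moreover, the outgoing arm of $s$ contains the subsegment of $[u,v]$ of length $\ell-2R$ that starts at $c$, and the incoming arm contains the one that ends at $c$. In both cases the orientations agree. The same holds for $s'$.

If $D>\ell-4R$, then in $X$ one has $d(u,m')-d(u,m)\geq D-(R+4)-3\geq0.9\ell$.

Suppose that $D\leq\ell-4R$. The two outgoing arms have overlap at least $2R$ in the tree, hence more than $R$ in $X$. By \eqref{sc} they have the same kind, so $s$ and $s'$ have the same type and sign. The outgoing arm of $s$ and the incoming arm of $s'$ have different kinds, and both contain $[c,c']$. Therefore $D\leq R+3$, and in $X$ one has $d(m,m')\leq2(R+4)+D+3\leq4R$.
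\end{proof}

By this lemma, the condition $d(m_s,m_{s'})\leq4R$ is an equivalence relation on the markers that occur in $(u,v)$. We call its classes the \emph{sites} of $(u,v)$. A site $\sigma$ may contain infinitely many markers, but it has a type and a sign. We put
\[\lambda(\sigma)=\inf_{s\in\sigma}\lambda(s;u,v).\]
By \eqref{occ}, every occurring marker satisfies
\[d(u,v)\leq d(u,m_s)+d(m_s,v)\leq d(u,v)+2R+2.\]
So there are finitely many sites, and they are linearly ordered by the distance from $u$ to their centres. Changing the signs of all markers gives a bijection from the sites of $(u,v)$ to those of $(v,u)$, which preserves $\lambda$ and reverses the order.

\begin{lemme}\label{stab}
If $(g,i,\varepsilon)$ and $(g',i,\varepsilon)$ belong to the same site, then $g^{-1}g'\in S_i$.
\end{lemme}

\begin{proof}
Let $c=g^{-1}g'$, so that $d(o,co)\leq4R\leq B$. Let $f$ be either $e_i^{-1}$ or $f_i$, and put $x=f^no$ and $y=f^ko$. By \eqref{occ}, one endpoint $u$ of the segment satisfies $(u|gx)_{go}>\ell-1$ and $(u|g'x)_{g'o}>\ell-1$. Since $d(go,g'o)\leq4R$, it follows that $(x|cx)_o\geq\ell-4R-2\geq d(o,y)$. We also have $(y|x)_o\geq d(o,y)-K$ and $(cy|cx)_o\geq d(o,y)-K-4R$. By \eqref{hyp},
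\[(y|cy)_o\geq d(o,y)-K-4R-1.\]
As $d(o,cy)\leq d(o,y)+4R$, we obtain $d(y,cy)\leq12R+2K+2=B$.
\end{proof}

\subsection{The sites of a test element}

\begin{lemme}\label{test}
The segment $(o,h_jo)$ has exactly one site of each type $i\in I_j$, and no other site. The site of type $i$ contains a marker $s=(g,i,1)$ with $g\in F$ and $\lambda(s;o,h_jo)\leq2^{-\ell-1}$.
\end{lemme}

\begin{proof}
Put $v=h_jo$. The $2M$ factors $e_i^n,f_i^n$ of $h_j$ define a broken path $o=u_0,u_1,\ldots,u_{2M}=v$. Its pieces have length at least $2\ell$ and pairwise different kinds, and $(u_{l-1}|u_{l+1})_{u_l}\leq R$ by \eqref{sc}.

We claim that $(o|u_{l+1})_{u_l}\leq R+1$ for all $l<2M$. This is clear for $l=0$. If it holds for $l-1$, then
\[(o|u_{l-1})_{u_l}=d(u_{l-1},u_l)-(o|u_l)_{u_{l-1}}\geq2\ell-R-1\geq\ell+1,\]
and \eqref{hyp} gives the claim for $l$. By symmetry, $(v|u_{l+1})_{u_l}\geq\ell+1$ as well. For odd $l$, the points $u_{l-1},u_l,u_{l+1}$ are the ends and the centre of a marker $(g,i,1)$, where $g$ is a prefix of $h_j$. By Lemma \ref{visual}, this marker satisfies $\lambda\leq2^{-\ell-1}$. We obtain in this way one \emph{standard} marker of each type $i\in I_j$.

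Now let $s$ be any marker occurring in $(o,v)$. Denote by $m$ its centre, by $\alpha$ its outgoing arm and by $\beta$ its incoming arm. By \eqref{occ},
\[\langle\alpha,(o,v)\rangle=(v|s^+)_m-(o|s^+)_m>\ell-R-2>2MR.\]
By additivity and \eqref{sc}, some piece of the path has the same kind as $\alpha$. Hence $s$ has sign $1$ and type $i\in I_j$. Let $c$ be the centre of the standard marker of type $i$. No piece before $c$ has the kind of $\alpha$, and no piece after $c$ has the kind of $\beta$. So $\langle\alpha,(o,c)\rangle$ and $\langle\beta,(c,v)\rangle$ are at most $2MR$. Together with \eqref{occ}, this bounds $(c|s^+)_m$ and $(c|s^-)_m$ by $2MR+R+1$. By \eqref{hyp} and \eqref{occ}, it follows that
\[(c|v)_m,\ (c|o)_m\leq2MR+R+2.\]
On the other hand $(o|v)_c\leq R+1$, so one of $(m|o)_c$ and $(m|v)_c$ is at most $R+2$. Since $d(m,c)=(c|x)_m+(m|x)_c$ for every point $x$, we get $d(m,c)\leq2MR+2R+4<0.9\ell$. By Lemma \ref{sep}, the marker $s$ lies in the site of the standard marker of type $i$.
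\end{proof}

\section{Proof of Merzlyakov's theorem \ref{merz}}

We first complete the proof of Proposition \ref{key}. Each of the $N$ given pairs $(z,z')$ defines a triangle with vertices $o$, $zo$, $zz'o$.

\subsection{Choice of the types}

Let $u,v,w$ be the vertices of one of these triangles. For any marker $s$, put
\[D_u(s)=(v|w)_u-d(u,m_s),\]
and define $D_v$ and $D_w$ similarly. If $s$ occurs in $(u,v)$, then by \eqref{occ}
\begin{equation}\label{legs}
-2R-2\leq D_u(s)+D_v(s)=-2(u|v)_{m_s}\leq0.
\end{equation}
A site of $(u,v)$ \emph{lies on the leg of $u$} if all its markers satisfy $D_u\geq2\ell$. It lies on the leg of $v$ if they all satisfy $D_v\geq2\ell$. Otherwise it is \emph{central}. By \eqref{legs}, no site lies on both legs, and the sites on the leg of $u$ precede those on the leg of $v$.

A central site contains a marker $s$ with $D_u(s)<2\ell$ and a marker $s'$ with $D_v(s')<2\ell$. By \eqref{legs}, and since $d(m_s,m_{s'})\leq4R$, one has $D_u(s)>-2\ell-7R$. Thus $d(u,m_s)$ lies in a fixed interval of length less than $4.5\ell$. By Lemma \ref{sep}, each side has at most five central sites.

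The $N$ triangles therefore have at most $15N<M$ central sites in total. For each $j$, we choose a type $i_j\in I_j$ which is not the type of any of them. This determines the group $\widehat G$.

\subsection{Choice of the threshold}

For every marker $s$ one has $(v|w)_{m_s}\geq(v|w)_u-d(u,m_s)=D_u(s)$. Lemma \ref{visual} and the triangle inequality for $\rho_{m_s}$ give
\begin{equation}\label{error}
\lambda(s;u,w)\leq\lambda(s;u,v)+2^{-D_u(s)}.
\end{equation}
Consider one of the $N$ triangles, one of the six orderings $(u,v,w)$ of its vertices, and a site $\sigma$ of $(u,v)$ on the leg of $u$. Put $D(\sigma)=\inf_{s\in\sigma}D_u(s)$, and declare the interval
\[[\lambda(\sigma),\ \lambda(\sigma)+2^{-D(\sigma)}]\]
to be \emph{forbidden}. For a fixed triangle and ordering, the numbers $D(\sigma)$ are at least $2\ell$, and they differ pairwise by at least $1$, by Lemma \ref{sep}. The total length of all forbidden intervals is therefore at most
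\[6N\cdot2^{1-2\ell}<2^{-\ell-1}.\]
This bound does not depend on the size of the triangles. Choose $\tau\in(2^{-\ell-1},2^{-\ell})$ outside all forbidden intervals. A site $\sigma$ of an arbitrary segment is \emph{selected} if its type is one of $i_1,\ldots,i_p$ and $\lambda(\sigma)<\tau$. This notion is $G$-invariant.

\begin{lemme}\label{match}
Let $u,v,w$ be the vertices of one of the $N$ triangles. The relation of having a marker in common is an order-preserving bijection between the selected sites of $(u,v)$ on the leg of $u$ and the selected sites of $(u,w)$ on the leg of $u$.
\end{lemme}

\begin{proof}
Let $\sigma$ be a selected site of $(u,v)$ on the leg of $u$. Since $\tau$ is not forbidden, $\lambda(\sigma)+2^{-D(\sigma)}<\tau$. By \eqref{error}, some $s\in\sigma$ satisfies $\lambda(s;u,w)<\tau$. So $s$ occurs in $(u,w)$, and its site $\sigma'$ is selected. By the choice of types, $\sigma'$ is not central. It does not lie on the leg of $w$, because $D_u(s)\geq2\ell$. Hence it lies on the leg of $u$.

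The same argument applies with $v$ and $w$ exchanged. On either side, centres in one site are at distance at most $4R$, while for centres in different sites the distances to $u$ differ by at least $0.9\ell$. So each site meets at most one site of the other side, and the resulting bijection preserves the order.
\end{proof}

\subsection{Proof of Proposition \ref{key}}

To a marker $(g,i_j,\varepsilon)$ we attach the element $gt_j^{\varepsilon}g^{-1}$ of $\widehat G$. By Lemma \ref{stab}, all markers in one site give the same element. Let $W(u,v)$ be the ordered product of the elements attached to the selected sites of $(u,v)$. Then
\[W(v,u)=W(u,v)^{-1},\qquad W(gu,gv)=gW(u,v)g^{-1},\qquad r(W(u,v))=1.\]

Let $u,v,w$ be the vertices of one of the $N$ triangles. By Lemma \ref{match}, the product over the selected sites on the leg of $u$ is the same for $(u,v)$ and for $(u,w)$. Call it $W_u$, and define $W_v$ and $W_w$ likewise. No selected site is central, so $W(u,v)=W_uW_v^{-1}$, and similarly for the other sides. Hence $W(u,v)W(v,w)=W(u,w)$.

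Define $\kappa(z)=W(o,zo)\,z$. Property (1) is clear. Next,
\[\kappa(z^{-1})=z^{-1}W(zo,o)=\kappa(z)^{-1}.\]
No marker occurs in $(o,ao)$ for $a\in A\cup\{1\}$, because $d(o,ao)\leq\ell$. This proves (2). By Lemma \ref{test}, the only selected site of $(o,h_jo)$ is the one of type $i_j$, which proves (3). Finally, for each given pair,
\[\kappa(z)\kappa(z')=W(o,zo)\,W(zo,zz'o)\,zz'=W(o,zz'o)\,zz'=\kappa(zz').\]
This is (4).\qed

\subsection{Proof of Theorem \ref{merz}}\label{proofmerz}

Write $\theta$ as a finite disjunction of systems $\Phi=1\wedge\Psi\neq1$ of equations and inequations. Let $N\geq1$ bound the total length of the equations, as words in the variables and constants. Theorem \ref{BF} supplies the elements $e_i,f_i$ required by Proposition \ref{key}. We apply that proposition with $A$ the set of constants, and with $k$ so large that $d(o,f_i^ko)\geq L$ for all $i$. Let $\bm{h}=(h_1,\ldots,h_p)$ be the tuple it provides.

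By assumption, some tuple $\bm{b}$ in $G$ satisfies $\Phi(\bm{h},\bm{b},\bm{a})=1\wedge\Psi(\bm{h},\bm{b},\bm{a})\neq1$ for one of the disjuncts. Each equation reads $z_1\cdots z_q=1$, where the $z_l$ are components of $\bm{h}$, $\bm{b}$, $\bm{a}$ or their inverses. The pairs $(z_1\cdots z_{l-1},z_l)$, taken over all the equations, are at most $N$ in number. Let $\kappa$ be the corresponding map. By (2) and (4),
\[\Phi(\kappa(\bm{h}),\kappa(\bm{b}),\bm{a})=1\quad\text{in }\widehat G.\]
By (1), the retraction $r$ maps $\Psi(\kappa(\bm{h}),\kappa(\bm{b}),\bm{a})$ to $\Psi(\bm{h},\bm{b},\bm{a})$. So the inequations hold in $\widehat G$, and indeed in every quotient of $\widehat G$ through which $r$ factors.

Put $x_j=\kappa(h_j)=g_jt_jg_j^{-1}h_j$ and $C_j=g_j\langle S_{i_j}\rangle g_j^{-1}$. In the generators $G$ and $\bm{x}$, the group $\widehat G$ has the presentation given in the statement. The generators of $C_j$ move $g_jo$ and $g_jf_{i_j}^ko$ by at most $B$.\qed

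\section{Proof of Theorem \ref{embed}}

\begin{proof}[Proof of Theorem \ref{embed}]
Let $\Gamma=\langle G,t\mid[t,c]=1,\ \forall c\in C\rangle$. Witnesses for the outer existential quantifiers can be treated as constants. It is therefore enough to consider a sentence $\forall\bm{x}\ \exists\bm{y}\ \theta(\bm{x},\bm{y},\bm{a})$ that holds in $G$.

Let $\bm{\gamma}$ be a tuple in $\Gamma$, and write it as a tuple of words $\bm{w}(t)$ in $t$ and finitely many elements of $G$. The group $G$ satisfies $\forall z\ \exists\bm{y}\ \theta(\bm{w}(z),\bm{y},\bm{a})$. Apply the argument of Subsection \ref{proofmerz} to this sentence, with $p=1$ and with the $e_i,f_i$ taken from a family as in the statement. By hypothesis (3), we may choose $k$ so that every $S_i$ is contained in $C$. Then $\Gamma$ is a quotient of $\widehat G$ through which $r$ factors. Hence $\exists\bm{y}\ \theta(\bm{w}(z),\bm{y},\bm{a})$ holds in $\Gamma$ for $z=gtg^{-1}h$, where $g,h\in F$.

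By hypothesis (2), the elements $g$ and $h$ centralise $C$. So $t\mapsto gtg^{-1}h$ defines an automorphism of $\Gamma$ that is the identity on $G$. The formula therefore holds for $z=t$ as well, which means that $\Gamma$ satisfies $\exists\bm{y}\ \theta(\bm{\gamma},\bm{y},\bm{a})$.
\end{proof}

The hypotheses can be checked by means of the following standard facts.

\begin{lemme}\label{acyl}
Let $H$ act acylindrically on a hyperbolic space, let $H_0$ be a non-elementary subgroup, and let $E$ be the maximal finite subgroup of $H$ normalised by $H_0$. For every $m$, there are $f_1,\ldots,f_m\in H_0$ satisfying the hypotheses of Theorem \ref{embed} for the pair $(H,E)$.
\end{lemme}

\begin{proof}
By \cite[Lemmas 5.5 and 5.6]{Hul16}, there are pairwise non-commensurable loxodromic elements $f_i\in H_0$ whose maximal elementary overgroups are $\Lambda(f_i)=\langle f_i\rangle\times E$. This gives (2). In an acylindrical action, equivalent elements have conjugate positive powers \cite[Proposition 6]{BF02}, which gives (1). For $k$ large in terms of $B$, an element moving $o$ and one of $f_i^{\pm k}o$ by at most $B$ lies in $\Lambda(f_i)$; see \cite[Section 6.1]{DGO17}. Since $\Lambda(f_i)\cap\Lambda(f_j)=E$ for $i\neq j$, we get (3).
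\end{proof}

Taking $H_0=H$, we recover the embedding theorem of \cite{AF22}.

\begin{proof}[Proof of Corollary \ref{big}]
Let $Y$ be the curve graph of $\Sigma$, and let $H$ be the stabiliser of $\Sigma$ in $G$. Horbez, Qing and Rafi \cite{HQR22} show that the construction of \cite{BBF15} applies to the orbit of $\Sigma$. It yields an action of $G$ on a hyperbolic space $X$ in which $Y$ is a convex subspace with stabiliser $H$. Moreover, the projections between distinct translates of $Y$ have uniformly bounded diameter. Consequently, for each $B$, an element of $G$ that maps two sufficiently distant points of $Y$ into the $B$-neighbourhood of $Y$ belongs to $H$. Taking $o\in Y$, we see that it suffices to check the hypotheses of Theorem \ref{embed} for the action of $H$ on $Y$.

The kernel of this action is $C$, and $H/C$ acts acylindrically \cite{Bow08}. Let $H_0$ be generated by the Dehn twists about the essential curves of $\Sigma$. It is non-elementary and centralises $C$. A finite subgroup of $H/C$ normalised by $H_0$ centralises a power of each twist. It therefore fixes every curve, and is trivial. Apply Lemma \ref{acyl} to $H/C$, and lift the resulting elements to $H_0$.
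\end{proof}

\section{Trivial positive theory and verbal subgroups}

\begin{proof}[Proof of Theorem \ref{pos}]
By \cite[Theorem 6.3]{CGN21}, a group has trivial positive theory as soon as every positive $\forall\exists$-sentence that it satisfies is true in all groups. Let $\forall\bm{x}\ \exists\bm{y}\ \theta(\bm{x},\bm{y})$ be a positive sentence true in $G$, with $\theta$ quantifier-free. By Theorem \ref{merz}, the formula $\exists\bm{y}\ \theta(\bm{x},\bm{y})$ holds in an HNN extension of $G$ with stable letters $\bm{x}$. Killing $G$ maps this extension onto the free group $F(\bm{x})$, and positive formulas are preserved by epimorphisms. So there are words $\bm{w}(\bm{x})$ such that $\theta(\bm{x},\bm{w}(\bm{x}))$ holds in $F(\bm{x})$. These words witness the sentence in every group.
\end{proof}

Corollary \ref{width} follows, because in a group with trivial positive theory all the verbal subgroups in question have infinite width \cite[Section 9]{AF22}. We next justify the criterion of Remark \ref{sharp}.

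\begin{lemme}\label{qm}
Suppose that $G$ has two independent loxodromic elements, and a non-zero homogeneous quasimorphism $\phi$ such that $|\phi(g)|\leq Q\,d(o,go)+Q$ for some constant $Q$ and all $g\in G$. Then the action is anisotropic.
\end{lemme}

\begin{proof}
Choose $f$ with $\phi(f)>0$. It is loxodromic. If $f\sim f^{-1}$, there are arbitrarily large $k$, integers $l\geq0$ and elements $g$ such that both $g$ and $f^lgf^k$ move $o$ by a bounded amount. But $\phi(f^lgf^k)-\phi(g)$ differs from $(k+l)\phi(f)$ by at most twice the defect of $\phi$, a contradiction. So $f\not\sim f^{-1}$. Some conjugate of $f^{-1}$ is independent of $f$, and it is not equivalent to $f$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{diff}]
Suppose that $S$ has positive genus. Bowden, Hensel and Webb \cite{BHW22} prove that the fine curve graph of $S$ is hyperbolic, and that $\Diff(S)$ acts on it with two independent inequivalent loxodromic elements. Theorem \ref{pos} applies. On the other hand, every element of $\Diff(S^2)$ is a product of a bounded number of commutators \cite{BIP08}. This is a positive sentence that fails in $\mathbb{Z}$.
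\end{proof}

\begin{proof}[Proof of Corollary \ref{km}]
Let $G$ be the quotient by its centre of a simply connected split Kac--Moody group over $\mathbb{F}_q$ whose Weyl group $V$ is the $(4,4,4)$ triangle group. For $q$ large, $G$ is finitely presented, simple and has property (T); see \cite{CR09} and the references there. Since $V$ is hyperbolic, so is the chamber graph $X$ of the positive building of $G$ \cite{Dav98}. The action of $G$ preserves the Weyl distance $\delta$. The standard apartment is an isometrically embedded Cayley graph of $V$, and its stabiliser induces $V$ on it. Let $o$ be the base chamber.

By Lemma \ref{acyl}, the group $V$ contains independent elements $v_1,v_2$ that are inequivalent for its action on its Cayley graph. Lift them to elements $f_1,f_2\in G$ stabilising the apartment. These are independent and loxodromic, and $\delta(o,f_i^ko)=v_i^k$.

Suppose that $d(go,o)\leq B$ and $d(gf_1^ko,f_2^lo)\leq B$. Replacing a chamber with an adjacent one multiplies the Weyl distance by at most one generator, on the corresponding side. Hence $v_2^l=\alpha v_1^k\beta$, with $\alpha$ and $\beta$ of length at most $B$. Thus $f_1\sim f_2$ would imply $v_1\sim v_2$. The action of $G$ is therefore anisotropic, and Theorem \ref{pos} applies.
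\end{proof}

\section{Questions and comments}

Among non-elementary actions, Theorem \ref{pos} leaves out only those in which all loxodromic elements are equivalent. Such an action alone decides nothing: it occurs for $\mathrm{PSL}_2(\mathbb{C})$, but also for its dense free subgroups. A natural test case is the following.

\begin{qu}
Can a simple cocompact lattice in a product of two trees have trivial positive theory, when the closures of both projections are $2$-transitive on the boundary?
\end{qu}

Some groups have many quasimorphisms that are built by averaging, or by symplectic methods, and not from one action on a hyperbolic space. Our argument needs the letters on adjacent sides to match exactly, and does not apply to them.

\begin{qu}
Does the group of area-preserving diffeomorphisms of the sphere have trivial positive theory?
\end{qu}

\end{document}
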